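\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\sHom}{\mathcal Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
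\numberwithin{equation}{section}

\title[Anti-canonical divisors and Frobenius jets]{Anti-canonical divisors and\\ Frobenius jets on $F$-pure fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ejiri's theorem that, for a surjective morphism $f:X\to Y$ in positive characteristic, nefness of $-(K_X+\Delta+f^*D)$ forces $-(K_Y+D)$ to be weakly positive around every point over which $f$ is flat with $F$-pure geometric fiber. The proof treats one fiber at a time, and Serre's theorem is the only vanishing theorem for sheaf cohomology that it uses. It also covers the singular and quasi-projective forms of the result.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a morphism $f$ maps a smooth projective variety $X$ onto a smooth projective variety $Y$, over an algebraically closed field. Positivity of $-K_X$ then tends to descend to $-K_Y$. For smooth $f$, the Fano property descends by Koll\'ar, Miyaoka and Mori \cite{KMM92}, and in characteristic zero the weak Fano property descends by Fujino and Gongyo \cite{FG12}. For arbitrary $f$ in characteristic zero, Chen and Zhang \cite{CZ13} deduced pseudo-effectivity of $-K_Y$ from nefness of $-K_X$.

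In characteristic $p>0$, Ejiri \cite{Eji16} derived statements of all three kinds from one theorem. Take an effective $\Q$-divisor $\Delta$ of index $m$ on $X$ and a $\Q$-divisor $D$ on $Y$.

\begin{thm}[{\cite[Theorem 1.1]{Eji16}; see Theorem \ref{thm:main}}]\label{thm:intro}
Let $S\subseteq Y$ consist of points $y$ for which
\begin{itemize}
\item[(i)] $X_y$ has dimension $\dim X-\dim Y$,
\item[(ii)] no component of $X_y$ lies in the support of $\Delta$, and
\item[(iii)] the geometric fiber $(X_{\ol y},\Delta_{\ol y})$ is $F$-pure.
\end{itemize}
Suppose that $p\nmid m$ and that $-(K_X+\Delta+f^*D)$ is nef. Then $S$ has an open neighborhood over which $-(K_Y+D)$ is weakly positive.
\end{thm}

Our aim is a simpler proof of this theorem. We work in the full generality of \cite[Theorems 4.5 and 4.6]{Eji16}, which allow singular schemes over $F$-finite fields. Those two theorems have separate proofs in \cite{Eji16}, and here one argument serves for both. (Our numbering and descriptions of \cite{Eji16} refer to its arXiv version.)

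Ejiri studies a two-parameter family of direct image sheaves. He proves, uniformly in the parameters, that they are locally free, that suitable twists are globally generated, and that multiplication and trace maps between them are surjective. This takes Fujita vanishing and Castelnuovo--Mumford regularity, each in its absolute and its relative form. The sheaves are then compared by means of a numerical invariant defined through Frobenius pullbacks.

None of these tools is needed below. Instead of making the trace surjective on direct images, we only ask it to produce a section that is nonzero at a given point of the fiber, and this comes down to counting monomials. Put $M=-(K_Y+D)$ and $N=-(K_X+\Delta+f^*D)$, and fix a sufficiently ample divisor $B$ on $X$. Suppose that $B+tf^*M$ is ample along $X_y$ (Definition \ref{defn:along}). Then so is $L=B+tf^*M+N$. For suitable large $q=p^e$, Serre's theorem shows that the sections of $(q-1)L+B$ span the Frobenius jets $\cO_{X_{\ol y},z}/\fm_z^{[q]}$ at every closed point $z$ of the fiber. The value of the trace at $z$ depends only on this jet. So the trace yields sections of $qB+(q-1)(t+1)f^*M$ with no common zero on $X_y$. Thus $t$ can always be increased by almost $1$, and letting $t\to\infty$ proves the theorem.

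Several ingredients are borrowed. The relative trace was developed by Patakfalvi, Schwede and Zhang \cite{PSZ18}, and the content of Section \ref{sec:trace} is essentially theirs. Its use for this problem is Ejiri's idea, as is the final passage from a direct image to a line bundle \cite[Lemma 3.7(4)]{Eji16}. Keeler \cite{Kee08} proved global generation of a sheaf by presenting it as a quotient of a Frobenius push-forward. Musta\c{t}\u{a} and Schwede \cite{MS14} did so at a point by using Frobenius jets. Adding a divisor to a fixed ample one, step by step, is the method of Patakfalvi \cite{Pat14} for nefness and of Ejiri and Patakfalvi \cite{EP23} for pseudo-effectivity; see also \cite[Section 3]{PZ19} for a related result. In \cite{Pat14,EP23}, each step rests on a positivity theorem for direct images. Our contribution is that the elementary Lemma \ref{lem:jets} can take the place of such a theorem, at any prescribed fiber.

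The proof of Theorem \ref{thm:intro} ends in Section \ref{sec:main}. The last section adds the following complement. Its first part is in \cite[Theorem 4.5(2)]{Eji16}, and its second part goes slightly beyond that paper.

\begin{thm}[Theorem \ref{thm:index}]\label{thm:intro2}
Let $S$ be as in Theorem \ref{thm:intro}, and allow $p$ to divide $m$.
\begin{itemize}
\item[(1)] If $N$ is ample, then $M$ is big over an open neighborhood of $S$.
\item[(2)] If $N$ is nef, then $M$ is weakly positive over $S$.
\end{itemize}
\end{thm}

\subsection{Notation}
From now on, $k$ is a field of characteristic $p>0$ with $[k:k^p]<\infty$. Varieties are integral. We always write $q=p^e$. For a morphism $f:X\to Y$ of quasi-projective $k$-schemes, let $X_e=X\times_{Y,F_Y^e}Y$, with projections $w_e:X_e\to X$ and $f_e:X_e\to Y$. The relative Frobenius morphism $g_e:X\to X_e$ is determined by
\[
w_e\circ g_e=F_X^e,\qquad f_e\circ g_e=f.
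\]
Both $g_e$ and $w_e$ are finite homeomorphisms, so we identify the points of $X$ and $X_e$. For $y\in Y$, put $\ol y=\Spec\ol{k(y)}$. The base change of $g_e$ to $\ol y$ is the absolute Frobenius $F^e$ of $X_{\ol y}$, up to an isomorphism of its target. A sheaf on a $Y$-scheme is globally generated \emph{over $y$}, or a map of sheaves is surjective \emph{over $y$}, if this holds at all points lying over $y$.

Cartier divisors are pulled back as line bundles. Each $\Q$-Cartier divisor comes with an expression as a rational combination of Cartier divisors, from which its multiples are formed. It is \emph{$\Zp$-Cartier} if the denominators are prime to $p$. In that case its multiple by $q-1$ is Cartier for sufficiently divisible $e$. On schemes that are $S_2$ and Gorenstein in codimension one ($G_1$), we use the almost Cartier (AC) divisors of \cite{Har94}. On a normal variety these are the Weil divisors.

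\section{The relative Frobenius trace}\label{sec:trace}

This section extracts from $F$-purity the one consequence that we need.

\begin{defn}
Let $Z$ be a pure dimensional $S_2$ and $G_1$ scheme of finite type over an algebraically closed field, with an effective $\Q$-AC divisor $\Gamma$. We call $(Z,\Gamma)$ \emph{$F$-pure} if $\cO_Z\to F^e_*\cO_Z(G)$ splits locally for all $e>0$ and all effective AC divisors $G\le(q-1)\Gamma$.
\end{defn}

By duality this agrees with \cite[Definition 2.1]{Eji16}. The following is the setting of \cite[Notation 4.4]{Eji16}. For Theorem \ref{thm:intro} alone, one may take $X$ and $Y$ smooth and $U=X$.

\begin{notation}\label{not:main}
Let $X$ be a quasi-projective $k$-scheme that is pure dimensional, $S_2$ and $G_1$. Let $Y$ be a normal quasi-projective variety with a $\Q$-Cartier divisor $D$, and let $f:X\to Y$ be projective and surjective. Let $\Delta=E/a$, where $a$ is a positive integer, $E$ is an effective AC divisor, and $aK_X+E$ is Cartier. Fix a Gorenstein open set $U\subseteq X$ and a set $S\subseteq Y$. For each $y\in S$ we require:
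\begin{itemize}
\item[(i)] $y$ is a regular point of $Y$, and $f$ is flat at all points over $y$;
\item[(ii)] the complement of $U_{\ol y}$ in $X_{\ol y}$ has codimension at least two;
\item[(iii)] no component of $X_y$ lies in the support of $E$;
\item[(iv)] $(X_{\ol y},\Delta_{\ol y})$ is $F$-pure, where $\Delta_{\ol y}$ extends $\Delta|_{U_{\ol y}}$. In particular, $X_{\ol y}$ is $S_2$.
\end{itemize}
Put $N=-(K_X+\Delta+f^*D)$ and $M=-(K_Y+D)$. When $Y$ is regular, put $K_{X/Y}=K_X-f^*K_Y$, so that $N=f^*M-(K_{X/Y}+\Delta)$.
\end{notation}

\begin{defn}
Let $f:X\to Y$ be a projective morphism of quasi-projective $k$-schemes, and let $C$ be a $\Zp$-Cartier divisor on $X$. A \emph{$C$-trace of level $e$}, for $e>0$ with $(q-1)C$ Cartier, is any homomorphism
\[
g_{e*}\cO_X((1-q)C)\to\cO_{X_e}.
\]
Let $Y(C)$ be the set of $y\in Y$ such that, at each point over $y$, the morphism $f$ is flat and some $C$-trace is surjective.
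\end{defn}

Both conditions are open on $X$ and $f$ is closed, so $Y(C)$ is open.

\begin{lem}\label{lem:iterate}
Let $y\in Y(C)$ and let $e$ be sufficiently divisible. Then at each point over $y$, some $C$-trace of level $e$ is surjective.
\end{lem}

\begin{proof}
Let $\phi$ and $\phi'$ be $C$-traces of levels $e$ and $e'$, both surjective at $x$, and put $q'=p^{e'}$. We have $g_{e+e'}=h\circ g_{e'}$, where $h:X_{e'}\to X_{e+e'}$ is the base change of $g_e$ by $F_Y^{e'}$. A twist of $\phi'$, followed by the base change of $\phi$, gives
\[
h_*g_{e'*}\cO_X((1-qq')C)\to h_*w_{e'}^*\cO_X((1-q)C)\to\cO_{X_{e+e'}}.
\]
This is a $C$-trace of level $e+e'$ that is surjective at $x$. Hence a level can be replaced by any multiple of it. Finitely many traces suffice for the whole fiber by quasi-compactness, and any common multiple of their levels will do.
\end{proof}

\begin{lem}\label{lem:trace}
In Notation \ref{not:main}, let $Y$ be regular and $y\in S$. Take integers $e>0$ and $\ell\ge0$ with $a\ell\le q-1$, and put $\cL=\cO_X((1-q)K_{X/Y}-\ell E)$. Writing $j:U_{\ol y}\to X_{\ol y}$ for the inclusion, assume that
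\begin{equation}\label{eq:star}
\cL|_{X_{\ol y}}\to j_*(\cL|_{U_{\ol y}})\quad\text{is surjective.}
\end{equation}
Then some homomorphism $\phi:g_{e*}\cL\to\cO_{X_e}$ is surjective over $y$. In particular, if $p\nmid a$, then $S\subseteq Y(K_{X/Y}+\Delta)$.
\end{lem}

\begin{proof}
Duality for $F_X^e$, and duality for the flat morphism $F_Y^e$ pulled back to $X$, give
\begin{align*}
\sHom(F^e_{X*}\cO_X(\ell E),\cO_X)&\cong F^e_{X*}\cO_X((1-q)K_X-\ell E),\\
\sHom(w_{e*}\cO_{X_e},\cO_X)&\cong w_{e*}f_e^*\omega_Y^{1-q}.
\end{align*}
Put $\cF=g_{e*}\cO_X(\ell E)$. By the second formula and adjunction, the left side of the first is $w_{e*}\sHom(\cF,f_e^*\omega_Y^{1-q})$. Therefore
\[
g_{e*}\cL\cong\sHom(\cF,\cO_{X_e}).
\]
Let $\phi$ be evaluation at $1$.

On $U$, this $\sHom$ commutes with restriction to the geometric fiber. Indeed, let $x\in U$ lie over $y$. The ring $R=\cO_{X_e,x}$ is Gorenstein, because $w_e$ is finite flat with invertible dualizing sheaf, and $\cF_x$ is a maximal Cohen--Macaulay $R$-module. Thus $\Ext^1_R(\cF_x,R)=0$ by \cite[Theorem 3.3.10]{BH93}, so $\Hom_R(\cF_x,R)$ commutes with reduction modulo a nonzerodivisor. Apply this successively to regular parameters of $\cO_{Y,y}$, which form an $R$-sequence by flatness, and then extend the residue field to $\ol{k(y)}$.

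Now take a splitting of $\cO\to F^e_*\cO(\ell E_{\ol y})$ on an affine open set $W\subseteq X_{\ol y}$. Such sets cover $X_{\ol y}$ by (iv). By the previous paragraph, the splitting gives a section of $\cL|_{W\cap U_{\ol y}}$ that $\phi_{\ol y}$ sends to $1$. This section extends to $W$ by \eqref{eq:star}, and its image is still $1$ since $X_{\ol y}$ is $S_2$. So $\phi_{\ol y}$ is surjective, and $\phi$ is surjective over $y$ by Nakayama's lemma.

If $p\nmid a$, choose $e$ and $\ell$ with $a\ell=q-1$. Then $\cL=\cO_X((1-q)(K_{X/Y}+\Delta))$ is invertible, so \eqref{eq:star} follows from (ii) and the $S_2$ property of $X_{\ol y}$.
\end{proof}

\section{Positivity along a fiber and Frobenius jets}\label{sec:jets}

In this section, we prove the global generation statement that drives the argument. We begin with the notions of positivity on the base.

\begin{defn}
Let $Y$ be a normal quasi-projective variety with an ample divisor $H$, and let $S$ be a subset of its regular locus. A $\Q$-divisor $M$ is \emph{weakly positive over $S$} if, for every rational $\eps>0$, some positive multiple of $M+\eps H$ is globally generated at all points of $S$. It is \emph{big over $S$} if $M-\eps H$ is weakly positive over $S$ for some rational $\eps>0$.
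\end{defn}

This is \cite[Definition 3.1]{Eji16} for the sheaf $\cO_Y(nM)$, where $n>0$ and $nM$ is integral. Weak positivity can be checked one point of $S$ at a time, because the base loci of sufficiently divisible multiples stabilize. By normality, both notions can be checked after replacing $Y$ by its regular locus.

For the rest of the section, $f:X\to Y$ is a surjective projective morphism of quasi-projective $k$-schemes. Fix $y\in Y$, and put $K=\ol{k(y)}$ and $Z=X_{\ol y}$. Fix an immersion $X\to\PP^r_k$ with hyperplane class $A$. It induces a closed immersion $Z\subseteq\PP^r_K$.

\begin{defn}\label{defn:along}
A $\Q$-Cartier divisor $L$ on $X$ is
\begin{itemize}
\item[(i)] \emph{semi-ample along $X_y$} if some positive multiple of $L$ is globally generated over $y$;
\item[(ii)] \emph{nef along $X_y$} if $L+\eps A$ satisfies (i) for all rational $\eps>0$;
\item[(iii)] \emph{ample along $X_y$} if $L-\eps A$ satisfies (i) for some rational $\eps>0$.
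\end{itemize}
\end{defn}

These conditions concern sections on all of $X$, and they do not depend on $A$. Condition (iii) is preserved by small perturbations of $L$, and by adding a divisor that satisfies (ii). If $X$ is projective, a nef divisor is nef along every fiber.

For a Cartier divisor $P$ on $X$, let $V(P)\subseteq H^0(Z,P|_Z)$ be the $K$-span of the restrictions of the global sections of $\cO_X(P)$.

\begin{lem}\label{lem:restrict}
Let $L$ and $P$ be Cartier divisors on $X$, with $L$ ample along $X_y$. Then $V(nL+P)=H^0(Z,(nL+P)|_Z)$ for all $n\gg0$.
\end{lem}

\begin{proof}
For any Cartier divisor $P'$ and all sufficiently divisible $m$, the divisor
\[
mL+P'=(m\eps A+P')+m(L-\eps A)
\]
is the sum of a very ample divisor and one that is globally generated over $y$. So $V(mL+P')$ is base point free and embeds $Z$.

Fix $m$ such that $V(mL)$ embeds $Z$ in a projective space $\PP$. For $0\le i<m$, choose $n_i\equiv i \pmod m$ such that $V_i=V(n_iL+P)$ is base point free. Apply Serre vanishing to the kernel of the surjection $V_i\otimes\cO_\PP\to\cO_Z(n_iL+P)$. It shows that
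\[
V_i\otimes\operatorname{Sym}^dV(mL)\to H^0\bigl(Z,((n_i+dm)L+P)|_Z\bigr)
\]
is surjective for $d\gg0$. The image lies in $V((n_i+dm)L+P)$, and every large $n$ has the form $n_i+dm$.
\end{proof}

\begin{lem}\label{lem:jets}
Let $P$ be a Cartier divisor and $L$ a $\Zp$-Cartier divisor on $X$. Assume that $L$ is ample along $X_y$ and that $(L-rA)|_Z$ is ample. Then $g_{e*}\cO_X((q-1)L+P)$ is globally generated over $y$ for all sufficiently divisible $e$.
\end{lem}

\begin{proof}
Put $G=(q-1)L+P$. By Nakayama's lemma, it suffices to check generation at the closed points of the geometric fiber. At the point corresponding to $z\in Z$, the fiber of $g_{e*}\cO_X(G)$ is
\[
\cO_Z(G)\otimes\cO_{Z,z}/\fm_z^{[q]},
\]
where $\fm_z^{[q]}$ is generated by the $q$-th powers of the elements of $\fm_z$. We must show that $V(G)$ maps onto this space. For sufficiently divisible $e$, Lemma \ref{lem:restrict} gives $V(G)=H^0(Z,G|_Z)$. Moreover, the restriction to $Z$ of
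\[
G'=G-r(q-1)A=(q-1)(L-rA)+P
\]
is globally generated, because $(L-rA)|_Z$ is ample.

Choose affine coordinates $u_1,\dots,u_r$ on $\PP^r_K$ centered at $z$. The ring $\cO_{Z,z}/\fm_z^{[q]}$ is spanned by the monomials $u_1^{i_1}\cdots u_r^{i_r}$ with all exponents at most $q-1$. They have degree at most $r(q-1)$, so they come from sections of $r(q-1)A|_Z$. Multiplying them by a section of $G'|_Z$ that is nonzero at $z$ gives the required sections of $G|_Z$.
\end{proof}

\section{Main theorem}\label{sec:main}

We now state the general form of Theorem \ref{thm:intro}, followed by the assertion about traces from which it is deduced.

\begin{thm}\label{thm:main}
In Notation \ref{not:main}, assume that $p\nmid a$. There is an open neighborhood $Y_0$ of $S$ in the regular locus of $Y$ such that $M$ is weakly positive over every $y\in Y_0$ for which $N$ is nef along $X_y$. In particular:
\begin{itemize}
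\item[(1)] If $X$ is projective and $N$ is nef, then $M$ is weakly positive over $Y_0$.
\item[(2)] If a positive multiple of $N$ is globally generated over every point of $S$, then $M$ is weakly positive over $S$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:core}
Let $f:X\to Y$ be a surjective projective morphism from a quasi-projective $k$-scheme to a regular quasi-projective variety. Let $C$ be a $\Zp$-Cartier divisor on $X$, let $M$ be a $\Q$-divisor on $Y$, and let $y\in Y(C)$. If $N=f^*M-C$ is nef along $X_y$, then $M$ is weakly positive over $y$.
\end{thm}

\begin{rem}
Theorem \ref{thm:main}(1) is \cite[Theorem 4.5(1)]{Eji16}. It gives Theorem \ref{thm:intro} on taking $U=X$, $a=m$ and $E=m\Delta$, since a morphism of smooth varieties is flat along any fiber of dimension $\dim X-\dim Y$. Part (2) contains \cite[Theorem 4.6]{Eji16}. There one assumes, for a Cartier multiple $nN$, that $f_*\cO_X(nN)$ is globally generated over $S$ and that $f^*f_*\cO_X(nN)\to\cO_X(nN)$ is surjective over $S$. Together these imply the hypothesis of (2).
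\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Let $Z$, $A$ and $r$ be as in Section \ref{sec:jets}. Fix $B=cA$ with $c>r$ so large that $\cE=f_*\cO_X(B)$ is free at $y$. This is possible by flatness and Serre vanishing \cite[III, proof of Theorem 9.9]{Har77}. Put
\[
B_t=B+tf^*M,\qquad
\tau=\sup\{t\in\Q_{\ge0}\mid B_t\text{ is semi-ample along }X_y\}.
\]
We have $\tau>0$ because $B$ is ample. For rational $t$ with $0\le t<\tau$, the divisor $B_t$ is ample along $X_y$. Indeed, some $B_{t'}$ with $t'>t$ is semi-ample along $X_y$, and $B_t=(1-t/t')B+(t/t')B_{t'}$.

Let $\Sigma$ be the set of rational $s\in(1,\tau+1)$ for which $sM$ is $\Zp$-Cartier. It is dense in that interval.

\begin{step}
We show that for $s\in\Sigma$ and sufficiently divisible $e$, the line bundle
\[
\cM=w_e^*\cO_X(B)\otimes f_e^*\cO_Y((q-1)sM)
\]
on $X_e$ is globally generated over $y$.

The $\Zp$-Cartier divisor $L=B_s-C=B_{s-1}+N$ is ample along $X_y$, since $B_{s-1}$ is ample and $N$ is nef along $X_y$. Also, $(L-rA)|_Z\sim_\Q((c-r)A+N)|_Z$ is ample. Tensoring a $C$-trace of level $e$ with $\cM$ gives a map
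\[
g_{e*}\cO_X((q-1)L+B)\to\cM.
\]
The source is globally generated over $y$ by Lemma \ref{lem:jets}. At each point over $y$, one such map is surjective by Lemma \ref{lem:iterate}. This proves the assertion.
\end{step}

\begin{step}
We show that $\tau=\infty$. For $s$ and $e$ as in Step 1, the pullback
\[
g_e^*\cM=\cO_X(qB+(q-1)sf^*M)
\]
is globally generated over $y$. Hence $\tau\ge(1-1/q)s$, and letting $q$ grow gives $\tau\ge s$. By the density of $\Sigma$ we get $\tau\ge\tau+1$, so $\tau=\infty$.
\end{step}

\begin{step}
We descend to $Y$. Fix an ample divisor $H$ on $Y$ such that $\cE^\vee(H)$ is globally generated. Finitely many generating sections define a map
\[
\lambda:\cE\to\cO_Y(H)^{\oplus\nu},
\]
which is a split injection at $y$.

Take $s$ and $e$ as in Step 1, and a global section of $\cM$ that is nonzero at some point over $y$. By flat base change, it is a section of
\[
f_{e*}\cM\cong(F_Y^{e*}\cE)((q-1)sM),
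\]
and its value at $y$ is nonzero. Applying $F_Y^{e*}\lambda$, we obtain a section of $\cO_Y(qH+(q-1)sM)$ that is nonzero at $y$. Since $q/(q-1)\le2$, a multiple of $M+\eps H$ is generated at $y$ for every rational $\eps\ge2/s$. By Step 2, $s$ can be arbitrarily large. So $M$ is weakly positive over $y$.
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the first assertion, replace $Y$ by its regular locus and $X$ by the preimage. Put $C=K_{X/Y}+\Delta$ and $Y_0=Y(C)$. This set is open, and it contains $S$ by Lemma \ref{lem:trace}. As $N=f^*M-C$, Theorem \ref{thm:core} applies. Parts (1) and (2) follow, because their hypotheses make $N$ nef along the fibers in question.
\end{proof}

\section{Results for arbitrary index}\label{sec:index}

This section treats the case in which $K_X$ is $\Q$-Cartier and $p$ may divide $a$. For ample $N$, the proof in \cite{Eji16} reduces to $p\nmid a$ by shrinking $\Delta$ slightly. That makes $K_X+\Delta$ a $\Zp$-Cartier divisor provided that the index of $K_X$ is prime to $p$, for instance when $X$ is smooth.

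The next lemma is needed only when $p$ divides the index of $K_X$. It is a relative version of a step in the proof by Polstra and Simpson that $F$-purity deforms in $\Q$-Gorenstein rings \cite{PS20}; see also \cite{PST23}. We use their observation that, on an $F$-pure scheme, a divisorial sheaf of index $p^c$ is locally a direct summand of $F^c_*\cO$.

\begin{lem}\label{lem:lift}
In Notation \ref{not:main}, let $Y$ be regular and $y\in S$. Let $G$ be an AC divisor on $X$ such that $G|_U$ and $p^cG$ are Cartier, for some $c>0$. Then $\cL=\cO_X(G)$ satisfies \eqref{eq:star}.
\end{lem}

\begin{proof}
Fix $x$ over $y$, and let $R\to R'$ be the completion of the finite map $\cO_{X_c,x}\to\cO_{X,x}$. Both rings are flat over $(\cO_{Y,y},\fm)$. In this proof a bar over a ring or sheaf denotes reduction modulo $\fm$. Let $W\subseteq\Spec R$ be the preimage of $U$, and let $\cA$ be the pullback of $w_c^*\cL$ to $\Spec R$. It is reflexive, and it is invertible on $W$. By faithfully flat base change, it suffices to lift each $\sigma_0\in\Gamma(W,\ol\cA)$ to a global section of $\cA$.

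Conditions (ii) and (iv) show, again by faithful flatness, that $\ol R\to\ol{R'}$ splits and that both of these rings have depth at least two along the complement of $W$. By the local flatness criterion \cite[Theorem 22.5]{Mat86}, the map $R\to R'$ is injective with $\cO_{Y,y}$-flat cokernel. Tensoring with $\cA|_W$ gives an exact sequence
\[
0\to\cA|_W\to\cB\to\cQ\to0
\]
of $\cO_{Y,y}$-flat sheaves on $W$, which splits modulo $\fm$. Since $p^cG$ is Cartier, $\cB$ is isomorphic to the sheaf associated with $R'$. Thus $\ol{R'}=\Gamma(W,\ol\cB)$ maps onto $\Gamma(W,\ol\cQ)$. By flatness, it follows that
\[
\fm^iR'\to\Gamma(W,\fm^i\cQ/\fm^{i+1}\cQ)=(\fm^i/\fm^{i+1})\otimes_{k(y)}\Gamma(W,\ol\cQ)
\]
is surjective for every $i$.

Lift $\sigma_0\in\ol{R'}$ to $R'$. The image of the lift in $\cQ$ lies in $\fm\cQ$. Correct the lift successively by elements of $\fm^iR'$, for $i=1,2,\dots$, so that its image lies in $\fm^{i+1}\cQ$. In the limit we get a lift $\sigma\in R'$ whose image lies in every $\fm^i\cQ$. By Krull's intersection theorem, this image vanishes on an open set $W'\subseteq W$ containing $W\cap\Spec\ol R$. So $\sigma\in\Gamma(W',\cA)$.

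The sets $W'$ and $W$ agree on $\Spec\ol R$, and regular sequences lift from $\ol R$ to $R$ by flatness. Hence $R$ has depth at least two along the complement of $W'$. As $\cA$ is reflexive, $\sigma$ extends to $\Spec R$.
\end{proof}

\begin{thm}\label{thm:index}
In Notation \ref{not:main}, assume that $K_X$ is $\Q$-Cartier.
\begin{itemize}
\item[(1)] If $N$ is ample, then $M$ is big over an open neighborhood of $S$.
\item[(2)] If $N$ is nef along $X_y$ for all $y\in S$, then $M$ is weakly positive over $S$.
\end{itemize}
\end{thm}

\begin{proof}
We may assume that $Y$ is regular. After multiplying $a$ and $E$ by the index of $K_X$, we may also assume that $aK_X$ is Cartier. Put $C=K_{X/Y}+\Delta$, and let $a'$ be the prime-to-$p$ part of $a$. Choose a Cartier divisor $P$ such that $\cO_X(P-\rho K_{X/Y})$ is globally generated for $0\le\rho<a$.

For $e$ with $a'\mid q-1$, write $q-1=a\ell+\rho$ with $0\le\rho<a$. The sheaf in Lemma \ref{lem:trace} is
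\[
\cL=\cO_X(-\ell aC-\rho K_{X/Y}).
\]
Since $a'\mid\rho$, this divisor becomes Cartier after multiplication by a power of $p$. By Lemmas \ref{lem:lift} and \ref{lem:trace}, for each $y\in S$ there is a map $g_{e*}\cL\to\cO_{X_e}$ that is surjective over $y$. By the choice of $P$, the sheaf $\cL$ is a quotient of a direct sum of copies of $\cO_X((1-q)C')$, where
\[
C'=\frac{a\ell}{q-1}\,C+\frac{1}{q-1}\,P
\]
is $\Zp$-Cartier. Composing, we obtain $C'$-traces, one of which is surjective at any given point over $y$. Thus $S\subseteq Y(C')$. As $e$ grows, the two coefficients of $C'$ tend to $1$ and $0$.

(1) Let $H$ be ample on $Y$. For small $\eps>0$ and $C'$ close to $C$, the divisor $f^*(M-\eps H)-C'$ is ample. By Theorem \ref{thm:core}, $M-\eps H$ is weakly positive over the open set $Y(C')$.

(2) Fix $y\in S$ and follow the proof of Theorem \ref{thm:core}. Traces occur only in Step 1, for one $s$ at a time. The divisor $L=B_s-C$ is ample along $X_y$, and $(L-rA)|_Z$ is ample. Both properties persist for $B_s-C'$ when $C'$ is close enough to $C$. So Step 1 can be carried out with $C'$-traces. Its conclusion does not involve $C'$, and Steps 2 and 3 are unchanged.
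\end{proof}

\end{document}
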